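\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\MC}[1]{\mathcal{#1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Sharp multilinear matrix weighted estimates]{Sharp matrix weighted inequalities and extrapolation for multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp power of the matrix A${}_{\vec p}$ characteristic in the norm inequalities for multilinear Calder\'on--Zygmund operators and for the multilinear Christ--Goldberg maximal function, for all $1<p_1,\ldots,p_m<\infty$. The power is the scalar one for the maximal function, and for singular integrals exactly when the target exponent is at most $1$. We also prove a Rubio de Francia extrapolation theorem for multilinear matrix weights. The upper bounds combine the pointwise sparse domination and stopping moments that J.~Isralowitz used for the dyadic square function with a Carleson embedding theorem that needs no Muckenhoupt condition.
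\end{abstract}

\maketitle

\section{Introduction}

Let $W_1,\ldots,W_m$ be matrix weights on $\R^d$, so that $W_j$ is measurable and $W_j(x)$ is a positive definite $n_j\times n_j$ matrix for a.e.\ $x$. Put $\bW=W_1\otimes\cdots\otimes W_m$. Given $\vec p\in(1,\infty)^m$, define $p$ by $\frac1p=\sum_j\frac1{p_j}$. For a cube $Q$ and $s>0$ write $\av{g}{s,Q}=(|Q|^{-1}\int_Q|g|^s)^{1/s}$ and $\av{g}{Q}=\av{g}{1,Q}$. We say that $\vec W=(W_1,\ldots,W_m)$ belongs to A${}_{\vec p}$ if
\[
[\vec W]_{\vec p}:=\sup_Q\bigg(\frac1{|Q|}\int_Q\prod_{j=1}^m\av{\|W_j(x)W_j(\cdot)^{-1}\|}{p_j',Q}^{p}\,dx\bigg)^{1/p}<\infty .
\]
Weights act as multipliers here. Thus for $m=1$ the number $[W]_p^p$ is the usual matrix A${}_p$ characteristic of $W^p$.

Let $\vec f=(f_1,\ldots,f_m)$, where $f_j=\sum_if_j^ie_i$ is $\C^{n_j}$ valued. An $m$-linear Calder\'on--Zygmund operator $T$, in the sense of \cite{GT1}, acts on $\vec f$ by
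\[
T\vec f=\sum_{i_1,\ldots,i_m}T(f_1^{i_1},\ldots,f_m^{i_m})\,e_{i_1}\otimes\cdots\otimes e_{i_m},
\]
and the multilinear Christ--Goldberg maximal function is
\[
M_{\vec W}\vec f(x)=\sup_{Q\ni x}\prod_{j=1}^m\av{|W_j(x)f_j(\cdot)|}{Q}.
\]

The sharp bounds for these operators are known in two cases. For scalar weights, where the class A${}_{\vec p}$ was introduced in \cite{LOPTT}, the best power of $[\vec W]_{\vec p}$ is $\max_jp_j'$ for the maximal function and $\max\{p,p_1',\ldots,p_m'\}$ for singular integrals \cite{LMS,CR,LN}. For $m=1$ and matrix weights, it is $p'$ for the maximal function \cite{IM} and $p'+p-1$ for singular integrals. The latter upper bound is from \cite{NPTV,CIM}. It was shown to be sharp in \cite{DPTV} for $p=2$, and recently in \cite{JQWX} for all $p$.

The multilinear matrix theory is due to S.~Kakaroumpas and Z.~Nieraeth \cite{KN}, who proved that A${}_{\vec p}$ is the right class for both operators. Their estimates involve a scalar A${}_\infty$ constant for each weight. In terms of $[\vec W]_{\vec p}$ alone, such estimates give the powers
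\begin{equation}\label{old}
1+\sum_{j=1}^m(p_j'-1)\qquad\text{and}\qquad\max\{p,1\}+\sum_{j=1}^m(p_j'-1)
\end{equation}
for $M_{\vec W}$ and $T$, respectively. To our knowledge the sharp powers have not been determined for any $m\ge2$. Our first two results determine them in all cases.

\begin{thm}\label{main}
If $\vec p\in(1,\infty)^m$ and $\vec W\in\mathrm A_{\vec p}$, then
\begin{equation}\label{mainM}
\|M_{\vec W}\vec f\|_{L^p}\lesssim[\vec W]_{\vec p}^{\max_jp_j'}\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}}.
\end{equation}
If $T$ is an $m$-linear Calder\'on--Zygmund operator and the $f_j$ are bounded with compact support, then
\begin{equation}\label{mainT}
\|\bW T\vec f\|_{L^p}\lesssim[\vec W]_{\vec p}^{\max_jp_j'+(p-1)_+}\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}}.
\end{equation}
\end{thm}

Write $\bar x$ for the first coordinate of $x\in\R^d$, and let
\[
R\vec f(x)=\mathrm{p.v.}\int_{\R^{md}}\frac{\bar x-\bar y_1}{(\sum_j|x-y_j|^2)^{(md+1)/2}}\,f_1(y_1)\cdots f_m(y_m)\,d\vec y
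\]
be the first $m$-linear Riesz transform.

\begin{thm}\label{sharp}
Let $m\ge2$, and order the exponents so that $p_1=\min_jp_j$. For all large $\tau$ there is $\vec W$ with $[\vec W]_{\vec p}\lesssim\tau$ such that
\[
\sup_{\vec f}\frac{\|\bW R\vec f\|_{L^p}}{\prod_j\|W_jf_j\|_{L^{p_j}}}\gtrsim\tau^{p_1'+(p-1)_+}.
\]
Here $W_2=\cdots=W_m=1$, and $W_1$ is real and $2\times2$ if $p>1$ and scalar if $p\le1$. The power in \eqref{mainM} is attained by scalar weights.
\end{thm}

In particular, the scalar bound for multilinear singular integrals holds for matrix weights if and only if $p\le1$. For example, the sharp power on $L^2\times\cdots\times L^2$ is $2$ for every $m\ge2$, whereas \eqref{old} gives $m+1$.

Extrapolation was likewise known for scalar multilinear weights \cite{LMO,N} and for linear matrix weights \cite{BC}. The same tools give a theorem that covers both.

\begin{thm}\label{extrap}
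Let $\MC F$ be a family of tuples $(h,f_1,\ldots,f_m)$ of measurable functions, where $f_j$ takes values in $\C^{n_j}$ and $h$ in $\C^{n_1}\otimes\cdots\otimes\C^{n_m}$. Let $\vec q\in(1,\infty)^m$ and $\frac1q=\sum_j\frac1{q_j}$, and let $\varphi$ be nondecreasing. Suppose that
\[
\|\bU h\|_{L^q}\le\varphi([\vec U]_{\vec q})\prod_{j=1}^m\|U_jf_j\|_{L^{q_j}}
\]
for all $\vec U\in\mathrm A_{\vec q}$ and all tuples in $\MC F$ for which the norms on the right are finite. Then for all $\vec p\in(1,\infty)^m$ and $\vec W\in\mathrm A_{\vec p}$ we have, with the same proviso,
\[
\|\bW h\|_{L^p}\le C\varphi\big(C[\vec W]_{\vec p}^{\mu}\big)\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}},
\]
where $C$ depends only on the dimensions and the exponents, and
\[
\mu=\max\Big\{1,\frac pq\Big\}\cdot\max\Big\{1,\frac{p_1'}{q_1'},\ldots,\frac{p_m'}{q_m'}\Big\}.
\]
\end{thm}

The proof of Theorem \ref{main} follows the plan of Isralowitz's work \cite{I} on the dyadic square function, which builds on \cite{HPV}. In Section 2 we normalize the inputs by reducing matrices, apply an unweighted weak type inequality, and obtain a pointwise sparse bound. In Section 3 we use matrix stopping moments and a Carleson embedding theorem. In \cite{I} the embedding comes from the sharp reverse H\"older inequality, and using that inequality once for each weight leads to the sums in \eqref{old}. We instead attach to each weight and each cube a number that measures how concentrated the weight is on that cube. The embedding holds with these numbers as coefficients (Theorem \ref{emb}), and the A${}_{\vec p}$ condition controls their \emph{product} (Lemma \ref{joint}). Theorems \ref{sharp} and \ref{extrap} are proved in Sections 4 and 5.

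We close with a remark on $\mu$. It equals the scalar exponent $\max\{p/q,\max_jp_j'/q_j'\}$ of \cite{N}, unless $p>q$ and $p_j<q_j$ for some $j$. In that remaining range the scalar exponent can be false for matrix weights. Indeed, for $\vec q=(2,2)$ and $\vec p=(\frac53,5)$, it would turn \eqref{mainT} at $\vec q$ into a bound with power $\frac52$ at $\vec p$, while Theorem \ref{sharp} requires $\frac{11}4$. We do not know the best exponent in that range.

\section{Sparse domination of multilinear singular integrals}

We first fix notation. Implicit constants may depend on the dimensions, the exponents and $T$, but never on the weights. We freely use that $\|BC\|=\|CB\|$ for self-adjoint matrices and that $\|B\otimes C\|=\|B\|\|C\|$.

Let $0<s<\infty$ and let $A$ be a matrix weight with $\|A\|\in L^s_{\rm loc}$. For each cube $Q$ there is a positive definite \emph{reducing matrix} $\MC A_Q$ such that $|\MC A_Qv|\approx\av{|Av|}{s,Q}$ for all vectors $v$, with constants depending only on $s$ and the size of $A$. See \cite{Go} for $s\ge1$ and \cite{FR} for $s<1$. Summing over an orthonormal basis gives
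\begin{equation}\label{red}
\|\MC A_QB\|\approx\av{\|AB\|}{s,Q}
\end{equation}
for every matrix $B$. In particular, the function $k_Q(x):=\|A(x)\MC A_Q^{-1}\|$ satisfies $\av{k_Q}{s,Q}\approx1$.

Now fix $\vec W\in\mathrm A_{\vec p}$ and put $K=[\vec W]_{\vec p}$. We use the construction above for the $m+1$ pairs
\[
(A_0,s_0)=(\bW,p),\qquad(A_j,s_j)=(W_j^{-1},p_j')\quad(1\le j\le m).
\]
The required local integrability follows from $K<\infty$. Note that $\sum_{i=0}^m1/s_i=m$. Denote the reducing matrices by $\MC W_Q$ and $\MC V_{j,Q}$, and the corresponding functions $k_Q$ by $k_{0,Q}$ and $k_{j,Q}$. Set $\MC V_Q=\MC V_{1,Q}\otimes\cdots\otimes\MC V_{m,Q}$ and
\[
\Phi_{0,Q}(x)=\|\bW(x)\MC V_Q\|=\prod_{j=1}^m\|W_j(x)\MC V_{j,Q}\|.
\]
By \eqref{red} and the definition of $K$,
\begin{equation}\label{char}
\|\MC W_Q\MC V_Q\|\approx\av{\Phi_{0,Q}}{p,Q}\lesssim K .
\end{equation}

Let $\D_0$ be the standard dyadic grid and let $\Q=\{3L:L\in\D_0\}$. Then $\Q$ is the union of $3^d$ dyadic grids \cite{LN}, and every cube $Q$ lies in a cube of $\Q$ of measure at most $6^d|Q|$. Thus, up to constants, the suprema defining $[\vec W]_{\vec p}$ and $M_{\vec W}$ may be taken over $\Q$.

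Throughout, $\eta=\frac1{2m}$. A subfamily $\Ls$ of a dyadic grid is \emph{sparse} if, for each $J\in\Ls$, the set
\[
E_J=J\setminus\bigcup\{L\in\Ls:L\subsetneq J\}
\]
satisfies $|J\setminus E_J|\le\eta|J|$. The sets $E_J$ are pairwise disjoint. Finally, given $\vec f$, let
\[
a_Q=\prod_{j=1}^m\av{|\MC V_{j,Q}^{-1}f_j|}{Q}.
\]

The following bound is a form of the convex body domination in \cite{KN}. We give a direct proof, which inserts the normalization of \cite{I} into the argument of \cite{Le,Li}.

\begin{thm}\label{sparse}
Let the $f_j$ be bounded with compact support, and let $J\in\D_0$. There is a sparse family $\Ls$ of dyadic subcubes of $J$ such that, a.e.\ on $J$,
\[
|\bW T(\vec f1_{3J})|\lesssim\sum_{L\in\Ls}a_{3L}\,\Phi_{0,3L}\,1_L .
\]
\end{thm}

\begin{proof}
Define
\[
\MC M_T\vec g(x)=\sup_{Q\ni x}\operatorname*{ess\,sup}_{\xi\in Q}|T\vec g(\xi)-T(\vec g1_{3Q})(\xi)|.
\]
Both $T$ and $\MC M_T$ map $L^1\times\cdots\times L^1$ to $L^{1/m,\infty}$; see \cite{GT1,Li}. Taking components gives the same for vector valued inputs.

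Let $g_j=\MC V_{j,3J}^{-1}f_j1_{3J}$. If $\lambda$ is a large enough constant, the set
\[
\Omega=\{x\in J:|T\vec g(x)|+\MC M_T\vec g(x)>\lambda a_{3J}\}
\]
has measure at most $2^{-d-1}\eta|J|$. Let $\mathscr J(J)$ consist of the maximal dyadic $L\subset J$ with $|L\cap\Omega|>2^{-d-1}|L|$. These cubes cover almost all of $\Omega$, and their total measure is at most $\eta|J|$. By maximality $|L\cap\Omega|\le\frac12|L|$, so each of them contains a point outside $\Omega$. Hence, a.e.\ on $J$,
\[
\Big|T\vec g-\sum_{L\in\mathscr J(J)}1_LT(\vec g1_{3L})\Big|\le\lambda a_{3J}.
\]
By multilinearity, $\MC V_{3J}T(\vec g1_{3L})=T(\vec f1_{3L})$ for $L\subseteq J$. Applying the matrix $\bW(x)\MC V_{3J}$ therefore gives
\[
|\bW T(\vec f1_{3J})|\le\lambda a_{3J}\Phi_{0,3J}+\sum_{L\in\mathscr J(J)}|\bW T(\vec f1_{3L})|1_L
\]
a.e.\ on $J$. Now repeat the construction in each $L\in\mathscr J(J)$. The cubes obtained, together with $J$, form a sparse family, and a.e.\ point belongs to only finitely many of them.
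\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the stopping moments. Besides $\Phi_{0,Q}$ we treat the functions
\[
\Phi_{l,Q}(x)=\big\|\MC W_Q\big(\MC V_{1,Q}\otimes\cdots\otimes W_l(x)^{-1}\otimes\cdots\otimes\MC V_{m,Q}\big)\big\|\qquad(1\le l\le m),
\]
where $W_l(x)^{-1}$ replaces the $l$th factor. They will be needed in Section 5. By \eqref{char}, for all $0\le l\le m$,
\begin{equation}\label{Phi}
\Phi_{l,Q}\lesssim Kk_{l,Q},\qquad\av{\Phi_{l,Q}}{s_l,Q}\lesssim K.
\end{equation}
The next lemma uses the stopping rule of \cite{Go,I} for all $m+1$ reducing matrices at once.

\begin{lem}\label{stop}
For $0\le l\le m$ and any numbers $b_Q\ge0$,
\[
\int_{\R^d}\sup_{Q\in\Q}b_Q\Phi_{l,Q}^{s_l}1_Q\lesssim K^{s_l}\int_{\R^d}\sup_{Q\in\Q}b_Q1_Q .
\]
\end{lem}

\begin{proof}
We may replace $\Q$ by a single grid $\D$ and assume that only finitely many $b_Q$ are nonzero. For $J\in\D$, let $\MC G(J)$ be the maximal $L\in\D$, $L\subset J$, for which
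\[
\|\MC W_L\MC W_J^{-1}\|>\Lambda\quad\text{or}\quad\|\MC V_{j,L}\MC V_{j,J}^{-1}\|>\Lambda\ \text{ for some }j.
\]
By \eqref{red}, such a cube satisfies $|L|\lesssim\Lambda^{-s_i}\int_Lk_{i,J}^{s_i}$ for some $i$. Since $\int_Jk_{i,J}^{s_i}\lesssim|J|$, we can fix a constant $\Lambda$ so that $\sum_{L\in\MC G(J)}|L|\le\frac12|J|$.

If $Q\subseteq J$ lies in no cube of $\MC G(J)$, then $\Phi_{l,Q}\le\Lambda^m\Phi_{l,J}$. Let $\MC G$ consist of $J$ and all cubes obtained by iterating the selection. Then \eqref{Phi} gives
\[
\int_J\sup_{Q\subseteq J}\Phi_{l,Q}^{s_l}1_Q\lesssim\sum_{L\in\MC G}\int_L\Phi_{l,L}^{s_l}\lesssim K^{s_l}|J|.
\]
Apply this to the maximal cubes $J$ with $b_J>\lambda$ to get
\[
\int_{\R^d}\sup_{Q:\,b_Q>\lambda}\Phi_{l,Q}^{s_l}1_Q\lesssim K^{s_l}\Big|\Big\{\sup_Qb_Q1_Q>\lambda\Big\}\Big|,
\]
and integrate over $\lambda>0$.
\end{proof}

We now turn to the embedding theorem. For a pair $(A,s)$ as in Section 2, define
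\[
\eps(Q)=\inf\bigg\{\frac{\int_E|Av|^s}{\int_Q|Av|^s}\ :\ v\ne0,\ E\subseteq Q,\ |Q\setminus E|\le\eta|Q|\bigg\}\in[0,1].
\]

\begin{thm}\label{emb}
Let $0<s,u<\infty$ and $\frac1t=\frac1s+\frac1u$. For every matrix weight $A$ with $\|A\|\in L^s_{\rm loc}$ and every scalar function $g\ge0$,
\[
\int_{\R^d}\sup_{Q\in\Q}\eps(Q)\av{k_Qg}{t,Q}^u1_Q\lesssim\int_{\R^d}g^u .
\]
The constant depends only on $d,s,u$ and the size of $A$, and on $\eta$.
\end{thm}

For scalar $A$ this follows from the universal bound for weighted dyadic maximal functions, which is the tool used in \cite{LMS}. That bound has no direct matrix analogue \cite{NPST}, and we argue differently.

\begin{proof}
Assume $g\in L^u$ and put $b_Q=\eps(Q)\av{k_Qg}{t,Q}^u$, which is finite by H\"older's inequality. We first show that for every finite sparse family $\Ls$,
\begin{equation}\label{carl}
\sum_{Q\in\Ls}b_Q|Q|\lesssim\int_{\R^d}g^u .
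\end{equation}
For $Q\in\Ls$ let
\[
\vartheta_Q=\sum_{L\in\Ls,\ L\subseteq Q}\eps(L)1_L .
\]
Fix a vector $v$ and let $d\nu=|Av|^s\,dx$. We claim that
\begin{equation}\label{expo}
\int_Qe^{\vartheta_Q/2}\,d\nu\le2\nu(Q).
\end{equation}
Suppose by induction that this holds for the maximal cubes of $\Ls$ strictly inside $Q$, if there are any. Since $\nu(E_Q)\ge\eps(Q)\nu(Q)$,
\[
\int_Qe^{\vartheta_Q/2}\,d\nu\le e^{\eps(Q)/2}\big(\nu(E_Q)+2\nu(Q\setminus E_Q)\big)\le2e^{\eps(Q)/2}\Big(1-\frac{\eps(Q)}2\Big)\nu(Q).
\]
This proves \eqref{expo}, because $e^z(1-z)\le1$.

The function $\vartheta_Q$ does not depend on $v$. We may therefore sum \eqref{expo} over the columns $v$ of $\MC A_Q^{-1}$, which gives $\av{k_Qe^{\vartheta_Q/(2s)}}{s,Q}\lesssim1$. With $c=u/(2s)$, H\"older's inequality yields
\[
|Q|\av{k_Qg}{t,Q}^u\lesssim\int_Qg^ue^{-c\vartheta_Q}.
\]
If $Q_1\subsetneq Q_2\subsetneq\cdots$ are the cubes of $\Ls$ containing $x$, then $\vartheta_{Q_i}(x)=\eps(Q_1)+\cdots+\eps(Q_i)$. Hence
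\[
\sum_i\eps(Q_i)e^{-c\vartheta_{Q_i}(x)}\le\int_0^\infty e^{-cz}\,dz=\frac1c,
\]
and \eqref{carl} follows.

It remains to pass from \eqref{carl} to the supremum. We may restrict $Q$ to a finite subset of one grid. Let $\Gamma=2/\eta$ and
\[
\Omega_k=\Big\{\sup_Qb_Q1_Q>\Gamma^k\Big\},\qquad X=\sum_{k\in\mathbb Z}\Gamma^k|\Omega_k|<\infty .
\]
Then $\int\sup_Qb_Q1_Q\le\Gamma X$, and $\Omega_k$ is the disjoint union of the maximal cubes $J$ with $b_J>\Gamma^k$. Call such a cube \emph{light} at level $k$ if $|J\cap\Omega_{k+1}|\le\eta|J|$. The cubes that are not light contribute at most
\[
\eta^{-1}\sum_k\Gamma^k|\Omega_{k+1}|=X/2
\]
to $X$. A cube is light at no more than one level. If $J$ is light at level $k$, then any light cube strictly inside $J$ has a higher level, and so lies in $\Omega_{k+1}$. Thus the light cubes form a sparse family $\Ls$, and $X\le2\sum_{J\in\Ls}b_J|J|$. Now apply \eqref{carl}.
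\end{proof}

Let $\eps_i(Q)$ be the number $\eps(Q)$ for the pair $(A_i,s_i)$. The point of the next lemma is that $K$ appears only to the first power in the bound for the product.

\begin{lem}\label{joint}
For every cube $Q$,
\[
\prod_{j=1}^m\eps_j(Q)^{-1/p_j'}\lesssim K\qquad\text{and}\qquad\eps_0(Q)^{-1/p}\lesssim K .
\]
Consequently $K\gtrsim1$, and for fixed $\delta_1,\ldots,\delta_m\ge0$,
\begin{equation}\label{jointpow}
\prod_{j=1}^m\eps_j(Q)^{-\delta_j}\lesssim K^{\max_j\delta_jp_j'}.
\end{equation}
\end{lem}

\begin{proof}
Take vectors $v_j\ne0$ and sets $E_j\subseteq Q$ with $|Q\setminus E_j|\le\eta|Q|$. By the choice of $\eta$, the set $E=\bigcap_jE_j$ has measure at least $\frac12|Q|$. For a.e.\ $x\in E$,
\[
\prod_j|\MC V_{j,Q}v_j|\le\Phi_{0,Q}(x)\prod_j|W_j(x)^{-1}v_j|1_{E_j}(x).
\]
Take $L^{1/m}$ averages over $E$. Since $\sum_{i=0}^m1/s_i=m$, H\"older's inequality and \eqref{char} give
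\[
\prod_j\av{|W_j^{-1}v_j|}{p_j',Q}\lesssim K\prod_j\av{|W_j^{-1}v_j|1_{E_j}}{p_j',Q}.
\]
The pairs $(v_j,E_j)$ were chosen independently, so the first inequality follows.

Next let $E\subseteq Q$ satisfy $|Q\setminus E|\le\eta|Q|$, and let $\xi$ be any vector in the tensor product. For a.e.\ $x\in Q$ and $y\in E$,
\[
|\bW(x)\xi|\le\Phi_{0,Q}(x)\,|\bW(y)\xi|\prod_{j=1}^mk_{j,Q}(y).
\]
The $L^{1/m}$ average over $y\in E$ gives $|\bW(x)\xi|\lesssim\Phi_{0,Q}(x)\av{|\bW\xi|1_E}{p,Q}$. The $L^p$ average over $x\in Q$ then gives the second inequality. The last assertions hold because $\eps_j(Q)\le1$.
\end{proof}

We can now prove Theorem \ref{main}. Let $a^*=\sup_{Q\in\Q}a_Q1_Q$. Since $|\MC V_{j,Q}^{-1}f_j|\le k_{j,Q}|W_jf_j|$, inequality \eqref{jointpow} with $\delta_j=1/p_j$ shows that
\[
a^*\lesssim K^{\max_jp_j'-1}\prod_{j=1}^m\sup_{Q\in\Q}\eps_j(Q)^{1/p_j}\av{k_{j,Q}|W_jf_j|}{Q}1_Q .
\]
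By H\"older's inequality and Theorem \ref{emb} with $(s,u,t)=(p_j',p_j,1)$,
\begin{equation}\label{astar}
\|a^*\|_{L^p}\lesssim K^{\max_jp_j'-1}\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}}.
\end{equation}
We have $M_{\vec W}\vec f\lesssim\sup_{Q\in\Q}a_Q\Phi_{0,Q}1_Q$, so Lemma \ref{stop} gives $\|M_{\vec W}\vec f\|_{L^p}\lesssim K\|a^*\|_{L^p}$. This proves \eqref{mainM}.

For \eqref{mainT}, apply Theorem \ref{sparse} to the $2^d$ dyadic cubes that make up $[-2^N,2^N)^d$. For large $N$ their triples contain the supports of the $f_j$. By \eqref{astar} and monotone convergence, it is enough to show that for every sparse $\Ls\subset\D_0$, the function $S=\sum_{L\in\Ls}a_{3L}\Phi_{0,3L}1_L$ satisfies
\[
\|S\|_{L^p}\lesssim K^{1+(p-1)_+}\|a^*\|_{L^p}.
\]
If $p\le1$, then \eqref{char} gives
\[
\int S^p\le\sum_{L\in\Ls}a_{3L}^p\int_L\Phi_{0,3L}^p\lesssim K^p\sum_{L\in\Ls}a_{3L}^p|E_L|\le K^p\|a^*\|_{L^p}^p .
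\]
If $p>1$, take $g\ge0$ with $\|g\|_{L^{p'}}=1$, and let $g^*=\sup_{Q\in\Q}\av{k_{0,Q}g}{Q}1_Q$. Theorem \ref{emb} with $(s,u,t)=(p,p',1)$ and Lemma \ref{joint} give $\|g^*\|_{L^{p'}}\lesssim K^{p/p'}=K^{p-1}$. By \eqref{Phi},
\[
\int Sg\lesssim K\sum_{L\in\Ls}a_{3L}\av{k_{0,3L}g}{3L}|E_L|\le K\int a^*g^*\lesssim K^p\|a^*\|_{L^p}.
\]
This finishes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{sharp}}

Put $s=p_1'$ and $W_2=\cdots=W_m=1$. The weight $W_1$ will depend only on $\bar x$, so its characteristic can be computed on intervals. Our test functions are unbounded, but we only estimate integrals with nonnegative integrands. The bounds therefore hold for bounded truncations, by monotone convergence.

We first recall the usual scalar example. Let $\gamma=\tau^{-s}$ and $W_1(x)=|\bar x|^{(1-\gamma)/s}$, so that $[\vec W]_{\vec p}\lesssim\gamma^{-1/s}=\tau$. Define $f_j$ by
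\[
W_jf_j(y)=|\bar y|^{(\gamma-1)/p_j}1_{(-1,0)\times(0,1)^{d-1}}(y).
\]
Then $f_1=|\bar y|^{\gamma-1}$ on its support, and $\prod_j\|W_jf_j\|_{L^{p_j}}=\gamma^{-1/p}$. For $x\in(0,1)^d$ the kernel of $R$ is positive on the supports. Keeping only a box of side $\bar x$ with $-\bar x<\bar y_j<0$ next to $x$, we see that both $W_1R\vec f(x)$ and $M_{\vec W}\vec f(x)$ are $\gtrsim\gamma^{-1}\bar x^{(\gamma-1)/p}$. So both operator norms are $\gtrsim\gamma^{-1}=\tau^s$. This settles the maximal function and the case $p\le1$.

Now let $p>1$. We use a triangular weight, which turns the problem into one about a commutator as in \cite{GPTV}. As in \cite{DPTV}, it has two singular directions that are coupled along a branching tree. Set
\[
\gamma_0=\tau^{-p},\qquad\gamma_1=\tau^{-s},\qquad\gamma=\min\{\gamma_0,\gamma_1\},
\]
and define $\kappa,\alpha,\beta$ by
\[
\alpha=\frac{\kappa-\gamma_0}p,\qquad\beta=\frac{\kappa-\gamma_1}s,\qquad\alpha+\beta=1 .
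\]
Since $m\ge2$, we have $\frac1p+\frac1s=1+\sum_{j\ge2}\frac1{p_j}>1$. Thus for large $\tau$ the number $\kappa$ stays in a compact subset of $(0,1)$, and $\alpha,\beta>0$.

Define $\rho\in(0,\frac12)$ by $2\rho=\rho^\kappa$. Let $E\subset[0,1]$ be the Cantor set obtained by repeatedly keeping the two end intervals of relative length $\rho$, and let $D=\operatorname{dist}(\cdot,E)$. An interval $I$ of the construction contains $2^l$ gaps of length $(1-2\rho)\rho^l|I|$ for each $l\ge0$. Summing over the gaps gives
\begin{equation}\label{cantor}
\av{D^{\zeta-\kappa}}{I}\approx|I|^{\zeta-\kappa}\sum_{l\ge0}\rho^{l\zeta}\approx\zeta^{-1}|I|^{\zeta-\kappa}\qquad(0<\zeta\le\kappa),
\end{equation}
uniformly in $\tau$ and $\zeta$. The upper bound holds for an arbitrary interval $I$ as well. Indeed, $I$ is covered by boundedly many construction intervals of length $\lesssim|I|$, together with boundedly many subintervals of $I$ whose interiors miss $E$. On each of the latter, $D$ is at least the distance to the endpoints.

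Define the $2\times2$ weight $W_1$ by
\[
|W_1(x)v|^2=D(\bar x)^{-2\alpha}\Big|v_1-\frac{\bar x}\tau v_2\Big|^2+D(\bar x)^{2\beta}|v_2|^2 .
\]
Multiplying the two triangular matrices involved, we find
\begin{equation}\label{tri}
\|W_1(x)W_1(y)^{-1}\|\le\frac{D(\bar y)^\alpha}{D(\bar x)^\alpha}+\frac{D(\bar x)^\beta}{D(\bar y)^\beta}+\frac{|\bar x-\bar y|}{\tau D(\bar x)^\alpha D(\bar y)^\beta}.
\end{equation}
Let $\bar x,\bar y$ range over an interval $I$. If $\operatorname{dist}(I,E)>|I|$, then the right side is bounded, because $\alpha+\beta=1$. Otherwise $D\le2|I|$ on $I$, and the upper bound in \eqref{cantor} gives
\[
\av{D^{-\alpha}}{p,I}\lesssim\tau|I|^{-\alpha},\qquad\av{D^{-\beta}}{s,I}\lesssim\tau|I|^{-\beta}.
\]
Each of the three terms in \eqref{tri} then contributes $O(\tau)$ to the characteristic. Hence $[\vec W]_{\vec p}\lesssim\tau$.

Let $F_j(y)=D(\bar y)^{(\gamma-\kappa)/p_j}1_{[0,1]^d}(y)$, and take
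\[
f_1(y)=D(\bar y)^{-\beta}F_1(y)\,(\bar y/\tau,\,1),\qquad f_j=F_j\quad(j\ge2).
\]
Then $|W_jf_j|=F_j$, so $\prod_j\|W_jf_j\|_{L^{p_j}}\approx\gamma^{-1/p}$ by \eqref{cantor}. The first term in the definition of $W_1$ produces the commutator of $R$ with $\bar x/\tau$ in the first variable. Its kernel has constant sign and is locally integrable, and so
\begin{equation}\label{comm}
|\bW R\vec f(x)|\ge\frac{1}{\tau D(\bar x)^{\alpha}}\int\frac{(\bar x-\bar y_1)^2\,D(\bar y_1)^{-\beta}\prod_jF_j(y_j)}{(\sum_j|x-y_j|^2)^{(md+1)/2}}\,d\vec y .
\end{equation}

Let $N=\lceil1/\gamma_0\rceil$ and $n\ge N$. Suppose that $x\in[0,1]^d$ and that $\bar x$ lies in the middle gap of a construction interval of length $\rho^n$. For $n-N\le k<n$, let $I_k$ be the construction interval of length $\rho^k$ containing $\bar x$, and let $I_k'$ be its child not containing $\bar x$. Let $B_k\subset[0,1]^{d-1}$ be a cube of side $\rho^k$ containing the remaining coordinates of $x$. The regions
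\[
y_1\in I_k'\times B_k,\qquad y_2,\ldots,y_m\in I_k\times B_k
\]
are disjoint for different $k$, and the kernel in \eqref{comm} is $\gtrsim\rho^{k(1-md)}$ on the $k$th one.

On $[0,1]^d$ we have $D^{-\beta}F_1=D^{\zeta-\kappa}$ with $\zeta=\gamma_1/s+\gamma/p_1\le\gamma_1$. We use \eqref{cantor} on $I_k'$ for this factor, and $D\le\rho^k$ on $I_k$ for the others. The $k$th region then contributes at least a constant times
\[
\gamma_1^{-1}\rho^{k(1-\beta+(\gamma-\kappa)/p)}=\gamma_1^{-1}\rho^{k(\gamma-\gamma_0)/p}\gtrsim\gamma_1^{-1}\rho^{n(\gamma-\gamma_0)/p}
\]
to the integral, where the last step uses $N\gamma_0\le2$. Summing over the $N$ values of $k$ and using $D(\bar x)\le\rho^n$, we get
\[
|\bW R\vec f(x)|\gtrsim\frac N{\tau\gamma_1}\,\rho^{n(\gamma-\kappa)/p}\ge\tau^{p+s-1}\rho^{n(\gamma-\kappa)/p}.
\]
The set of such $x$ has measure $(1-2\rho)(2\rho)^n\approx\rho^{n\kappa}$, and these sets are disjoint for different $n$. Since $N\gamma\le2$,
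\[
\|\bW R\vec f\|_{L^p}\gtrsim\tau^{p+s-1}\Big(\sum_{n\ge N}\rho^{n\gamma}\Big)^{1/p}\approx\tau^{p+s-1}\gamma^{-1/p}.
\]
Dividing by $\prod_j\|W_jf_j\|_{L^{p_j}}$ proves Theorem \ref{sharp}.

\section{Proof of Theorem \ref{extrap}}

As in \cite{BC}, the new weights will be scalar multiples of the given ones, produced by a Rubio de Francia iteration. Keep the notation of Sections 2 and 3, and set
\[
t_0=q,\qquad t_j=q_j',\qquad\delta_i=\frac1{t_i}-\frac1{s_i}\quad(0\le i\le m).
\]
Then $\sum_{i=0}^m\delta_i=0$. Let $I_+=\{i:\delta_i>0\}$. We may assume $\vec p\ne\vec q$, so that $I_+$ is not empty.

Suppose first that there is exactly one index $l$ with $\delta_l<0$. For $g\ge0$ define
\[
b_Q(g)=\max_{i\in I_+}\eps_i(Q)\av{k_{i,Q}\,g^{\delta_i}}{t_i,Q}^{1/\delta_i},\qquad\MC Ng=\sup_{Q\in\Q}b_Q(g)\Big(\frac{\Phi_{l,Q}}K\Big)^{s_l}1_Q .
\]
Apply Lemma \ref{stop}, and then Theorem \ref{emb} with $(s,u,t)=(s_i,1/\delta_i,t_i)$. We obtain $\|\MC Ng\|_{L^1}\le B\|g\|_{L^1}$, where $B$ does not depend on $\vec W$.

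Fix a tuple in $\MC F$ with all $W_jf_j\in L^{p_j}$, and a function $0\le H\le|\bW h|$ with $0<\|H\|_{L^p}<\infty$. Choose an everywhere positive $g$ with $\|g\|_{L^1}\le m+2$ and
\[
H\le\|H\|_{L^p}\,g^{1/p},\qquad|W_jf_j|\le\|W_jf_j\|_{L^{p_j}}\,g^{1/p_j}.
\]
Put $G_0=g$ and $G_{k+1}=g+(2B)^{-1}\MC NG_k$. Since $\MC N$ is monotone, $G_k$ increases to a function $G$. By induction and monotone convergence,
\[
g\le G,\qquad\|G\|_{L^1}\le2\|g\|_{L^1},\qquad\MC NG\le2BG .
\]
Define $U_j=G^{-\delta_j}W_j$, so that $\bU=G^{\delta_0}\bW$.

We estimate $[\vec U]_{\vec q}$. Let $Q\in\Q$. Inserting reducing matrices in every variable except $x_l$ gives
\[
\prod_{j=1}^m\|W_j(x_0)W_j(x_j)^{-1}\|\le\Phi_{l,Q}(x_l)\prod_{i\ne l}k_{i,Q}(x_i).
\]
Passing from $\vec W$ to $\vec U$ multiplies the left side by $\prod_{i=0}^mG(x_i)^{\delta_i}$. Therefore
\[
[\vec U]_{\vec q}\lesssim\sup_{Q\in\Q}\av{\Phi_{l,Q}G^{\delta_l}}{t_l,Q}\prod_{i\ne l}\av{k_{i,Q}G^{\delta_i}}{t_i,Q}.
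\]
Write $b_Q=b_Q(G)$, which is positive and finite. The $i$th factor is at most $(b_Q/\eps_i(Q))^{\delta_i}$ if $i\in I_+$, and it is comparable to $1$ if $\delta_i=0$. On $Q$ we have $G\gtrsim b_Q(\Phi_{l,Q}/K)^{s_l}$. Since $\delta_l<0$ and $1+s_l\delta_l=s_l/t_l$, it follows from \eqref{Phi} that
\[
\av{\Phi_{l,Q}G^{\delta_l}}{t_l,Q}\lesssim Kb_Q^{\delta_l}\av{(\Phi_{l,Q}/K)^{s_l/t_l}}{t_l,Q}\lesssim Kb_Q^{\delta_l}.
\]
The powers of $b_Q$ cancel. By Lemma \ref{joint},
\[
[\vec U]_{\vec q}\lesssim K\sup_{Q\in\Q}\prod_{i\in I_+}\eps_i(Q)^{-\delta_i}\lesssim K^{1+p(\delta_0)_++\max_jp_j'(\delta_j)_+}\lesssim K^\mu,
\]
because $\mu=(1+p(\delta_0)_+)(1+\max_jp_j'(\delta_j)_+)$.

Next we compare the norms. Since $\delta_j=\frac1{p_j}-\frac1{q_j}$, we have $|U_jf_j|\le\|W_jf_j\|_{L^{p_j}}G^{1/q_j}$, and so
\[
\|U_jf_j\|_{L^{q_j}}\lesssim\|W_jf_j\|_{L^{p_j}}.
\]
Also,
\[
\|H\|_{L^p}\lesssim\|G^{\delta_0}H\|_{L^q}\le\|\bU h\|_{L^q}.
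\]
The first inequality here follows from $G\ge(H/\|H\|_{L^p})^p$ if $\delta_0\ge0$, and from H\"older's inequality if $\delta_0<0$. Applying the hypothesis to $\vec U$ and taking the supremum over $H$ proves the theorem in this case.

In general, let $l_1,\ldots,l_r$ be the indices with $\delta_l<0$, and put
\[
\theta_\nu=\frac{\delta_{l_1}+\cdots+\delta_{l_\nu}}{\delta_{l_1}+\cdots+\delta_{l_r}},\qquad0\le\nu\le r .
\]
We move from $(1/s_i)_{i=0}^m$ to $(1/t_i)_{i=0}^m$ in $r$ steps. At step $\nu$ we lower coordinate $l_\nu$ to its final value, and raise each coordinate $i\in I_+$ to $1/s_i+\theta_\nu\delta_i$. The sum of the coordinates remains $m$, and each coordinate stays between its initial and final values. So every intermediate point corresponds to a tuple in $(1,\infty)^m$, and each step is of the kind already treated.

At step $\nu$, coordinate $i\in I_+$ is multiplied by
\[
\frac{1+\theta_\nu s_i\delta_i}{1+\theta_{\nu-1}s_i\delta_i},
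\]
which is an increasing function of $s_i\delta_i$. The same index therefore gives the maximum over $j\in I_+\setminus\{0\}$ at every step, and the product of the exponents of the $r$ steps telescopes to $\mu$. Applying the special case $r$ times, starting from $\vec q$, completes the proof.

\end{document}
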